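\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{B^n}
\newcommand{\fconvs}{\operatorname{Conv}_{\mathrm{sc}}(\R^n)}
\newcommand{\fconvf}{\operatorname{Conv}(\R^n;\R)}
\newcommand{\infconv}{\mathbin{\Box}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hess}{\mathrm{D}^2}
\newcommand{\oV}{\mathrm{V}}
\newcommand{\oZ}{\mathrm{Z}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[A Short Proof of the Functional Steiner Formula]{A Short Proof of the Functional Steiner Formula:\\ Monge--Amp\`ere Measures of Balls}
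\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof of the functional Steiner formula of Colesanti, Ludwig and Mussnig is given. It rests on the fact that two convex functions whose difference has vanishing gradient on a sphere have the same set of subgradients on the enclosed ball. The same argument yields the existence of functional intrinsic volumes and their representations by mixed Monge--Amp\`ere measures and by principal value integrals.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\Bn$ be the closed Euclidean unit ball in $\R^n$ and $\kappa_j$ the volume of $B^j$, with $\kappa_0:=1$. For a convex body $K\subset\R^n$ and $r>0$, Steiner's formula
\[
V_n(K+r\Bn)=\sum_{j=0}^n r^{n-j}\kappa_{n-j}V_j(K)
\]
expands the volume of $K+r\Bn$ in terms of the intrinsic volumes $V_j(K)$ (see \cite{Schneider}). Colesanti, Ludwig and Mussnig \cite{CLM3} extended this formula to convex functions. The aim of this article is to derive their theorem from an elementary remark on minimizers of convex functions.

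Denote by $\fconvs$ the space of lower semicontinuous convex functions $u\colon\R^n\to(-\infty,\infty]$ with $u\not\equiv\infty$ and $u(x)/|x|\to\infty$ as $|x|\to\infty$. It carries the topology of epi-convergence. A real functional $\oZ$ on a space of functions is a \emph{valuation} if
\[
\oZ(u_1\vee u_2)+\oZ(u_1\wedge u_2)=\oZ(u_1)+\oZ(u_2)
\]
whenever $u_1,u_2$, their maximum $u_1\vee u_2$ and their minimum $u_1\wedge u_2$ all lie in the space. It is \emph{epi-translation invariant} if its value does not change when $u$ is composed with a translation or a constant is added to $u$, and \emph{rotation invariant} if its value does not change when $u$ is composed with a rotation.

For $0\le j\le n-1$, let $D_j^n$ consist of the continuous functions $\zeta$ on $(0,\infty)$ with bounded support such that
\begin{equation}\label{eq:class}
\lim_{s\to0^+}s^{n-j}\zeta(s)=0\quad\text{and}\quad\lim_{s\to0^+}\int_s^\infty t^{n-j-1}\zeta(t)\d t\ \text{ exists in }\R,
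\end{equation}
and let $D_n^n:=C_c([0,\infty))$. We write $C_+^2(\R^n)$ for the $C^2$ functions with positive definite Hessian, and $[A]_k$ for the $k$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, with $[A]_0:=1$. The \emph{functional intrinsic volumes} are defined by the following theorem, which we will reprove along the way.

\begin{theorem}[\cite{CLM1}, Theorem 1.2]\label{thm:existence}
Let $0\le j\le n$ and $\zeta\in D_j^n$. Exactly one continuous, epi-translation and rotation invariant valuation $\oV_{j,\zeta}$ on $\fconvs$ satisfies
\begin{equation}\label{eq:def}
\oV_{j,\zeta}(u)=\int_{\R^n}\zeta(|\nabla u(x)|)\,[\Hess u(x)]_{n-j}\d x
\end{equation}
for all $u\in\fconvs\cap C_+^2(\R^n)$.
\end{theorem}

\noindent
For $j=0$, the integral may converge only conditionally. It is then read as the limit of the integrals over $\{|\nabla u|>\varepsilon\}$ as $\varepsilon\to0^+$.

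The part of $K+r\Bn$ is played by the infimal convolution of $u$ with the convex indicator function of $r\Bn$, that is, by
\[
(u\infconv\ind_{r\Bn})(x)=\inf\nolimits_{|z|\le r}u(x-z).
\]
The main result is the \emph{functional Steiner formula}.

\begin{theorem}[\cite{CLM3}, Theorem 1.4]\label{thm:steiner}
Let $\zeta\in D_n^n$. For $0\le j\le n$, the function
\begin{equation}\label{eq:zetaj}
\zeta_j(s):=\frac1{\kappa_{n-j}}\Big(\frac{\zeta(s)}{s^{n-j}}-(n-j)\int_s^\infty\frac{\zeta(t)}{t^{n-j+1}}\d t\Big),\qquad s>0,
\end{equation}
belongs to $D_j^n$, and
\[
\oV_{n,\zeta}(u\infconv\ind_{r\Bn})=\sum_{j=0}^n r^{n-j}\kappa_{n-j}\oV_{j,\zeta_j}(u)
\]
for all $u\in\fconvs$ and $r>0$. Moreover, $\zeta\mapsto\zeta_j$ is a bijection from $D_n^n$ to $D_j^n$.
\end{theorem}

It is accompanied by an explicit description of $\oV_{j,\zeta}$ on the whole space. Let $u^*$ be the convex conjugate of $u$, and set $h(x):=|x|$ and $q(x):=|x|^2/2$. For a finite convex function $v$, the mixed Monge--Amp\`ere measures $\MA_j(v;\cdot)$ and the Hessian measures $\Phi_j(v;\cdot)$ are the coefficients in
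\begin{align}
\MA(v+rh;\cdot)&=\sum_{j=0}^n\binom nj r^{n-j}\,\MA_j(v;\cdot),\label{eq:exph}\\
\MA(v+rq;\cdot)&=\sum_{j=0}^n r^{n-j}\,\Phi_j(v;\cdot),\label{eq:expq}
\end{align}
where $r\ge0$ and $\MA$ is the Monge--Amp\`ere measure (see Subsection~\ref{ss:ma}). Put $\MA_j^*(u;\cdot):=\MA_j(u^*;\cdot)$.

\begin{theorem}[\cite{CLM3}, Theorem 1.6]\label{thm:rep}
Let $0\le j\le n$ and $\zeta\in D_j^n$. The function
\begin{equation}\label{eq:alpha}
\alpha(s):=\binom nj\Big(s^{n-j}\zeta(s)+(n-j)\int_s^\infty t^{n-j-1}\zeta(t)\d t\Big),\qquad s>0,
\end{equation}
extends to an element of $C_c([0,\infty))$, and
\begin{equation}\label{eq:rep}
\oV_{j,\zeta}(u)=\int_{\R^n}\alpha(|y|)\d\MA_j^*(u;y)
\end{equation}
for all $u\in\fconvs$. If $j\ge1$ and $u\in\fconvs\cap C_+^2(\R^n)$, then also
\begin{equation}\label{eq:smooth}
\oV_{j,\zeta}(u)=\binom nj^{-1}\int_{\R^n}\alpha(|\nabla u(x)|)\,\tau_{n-j}(u,x)\d x.
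\end{equation}
\end{theorem}

\noindent
Here $\tau_i(u,x)$ is the $i$th elementary symmetric function of the principal curvatures at $x$ of the boundary of $\{u\le u(x)\}$, with $\tau_0:=1$. It is defined except at the minimizer of $u$.

The difficulty in these theorems is the passage from singular integrals against $\Phi_j$ to integrals against $\MA_j$. In the direct proof in \cite[Section 6]{CLM3}, copies of $h$ in a mixed discriminant are exchanged for $q$ one at a time. This uses Reilly's divergence identity \cite{Reilly}, repeated integration by parts, and approximation of both the density and the function. A second proof of Theorem~\ref{thm:steiner} in \cite{CLM3} uses the Hadwiger theorem on convex functions from \cite{CLM1}. Hug, Mussnig and Ulivelli \cite{HMU} explained the passage by an additive kinematic formula, which they obtained from that classification and a Kubota-type formula. Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} proved an analogous transformation rule for mixed area measures, using a determination theorem for zonal valuations and mixed spherical projections. Knoerr \cite{Knoerr} constructed the functional intrinsic volumes by integration over the differential cycle and represented them as principal value integrals.

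Our argument is the following. The functions $sh$ and $q$ have the same gradient on the sphere of radius $s$. For this reason $v+rsh$ and $v+rq$ have the same set of subgradients on $s\Bn$, and comparing \eqref{eq:exph} with \eqref{eq:expq} gives
\begin{equation}\label{eq:ball}
\Phi_j(v;s\Bn)=\binom nj s^{n-j}\,\MA_j(v;s\Bn).
\end{equation}
This is already the required passage when the density is the characteristic function of $[0,s]$, and all other densities follow by linearity and uniform limits. The argument treats all degrees $j<n$ together and applies directly to non-smooth $v$. Apart from convex conjugation, it uses only the standard properties of Monge--Amp\`ere measures listed in Theorem~\ref{thm:ma}.

The identity \eqref{eq:ball} itself is not new. Mussnig and Ulivelli \cite[Section 3.1]{MU} proved it, for open balls, when $v$ is radially symmetric, and they noted that the general case can be deduced from the integral transform discussed above. What we add is a direct proof for all $v$, which lets us run this deduction in the opposite direction. Our tool, Lemma~\ref{le:boundary}, is a version for convex functions of the classical principle that the integral of a Jacobian depends only on boundary values. It is also related to the usual comparison lemma for subdifferential images \cite[Lemma 1.4.1]{Gutierrez}. As in \cite{CLM3}, we work with finite convex functions and conjugate at the end.

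Section~\ref{se:dual} contains the dual statements and Section~\ref{se:prelim} the background. The core of the proof is Section~\ref{se:balls}. The theorems are deduced in Section~\ref{se:proofs}, and two consequences are recorded in Section~\ref{se:additional}.

\section{Results for Finite-valued Convex Functions}\label{se:dual}

Let $\fconvf$ be the space of convex functions $v\colon\R^n\to\R$. A functional on this space is \emph{dually epi-translation invariant} if adding an affine function to $v$ does not change its value. The three theorems above have the following counterparts (see \cite[Section 2]{CLM3}).

\begin{theorem}\label{thm:existence*}
Let $0\le j\le n$ and $\zeta\in D_j^n$. Exactly one continuous, dually epi-translation and rotation invariant valuation $\oV^*_{j,\zeta}$ on $\fconvf$ satisfies
\begin{equation}\label{eq:def*}
\oV^*_{j,\zeta}(v)=\int_{\R^n}\zeta(|x|)\,[\Hess v(x)]_j\d x
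\end{equation}
for all $v\in\fconvf\cap C_+^2(\R^n)$. The formula remains true on $\fconvf\cap C^2(\R^n)$.
\end{theorem}

\noindent
For $j=0$, the integral is again improper at the origin.

\begin{theorem}\label{thm:steiner*}
If $\zeta\in D_n^n$ and $\zeta_j$ is given by \eqref{eq:zetaj}, then
\[
\oV^*_{n,\zeta}(v+rh)=\sum_{j=0}^n r^{n-j}\kappa_{n-j}\oV^*_{j,\zeta_j}(v)
\]
for all $v\in\fconvf$ and $r>0$.
\end{theorem}

\begin{theorem}\label{thm:rep*}
If $\,0\le j\le n$, $\zeta\in D_j^n$ and $\alpha$ is given by \eqref{eq:alpha}, then
\begin{equation}\label{eq:rep*}
\oV^*_{j,\zeta}(v)=\int_{\R^n}\alpha(|x|)\d\MA_j(v;x)
\end{equation}
for all $v\in\fconvf$. If $j\ge1$ and $v\in\fconvf\cap C^2(\R^n)$, then also
\begin{equation}\label{eq:smooth*}
\oV^*_{j,\zeta}(v)=\int_{\R^n}\alpha(|x|)\det(\Hess v(x)[j],\Hess h(x)[n-j])\d x.
\end{equation}
\end{theorem}

\noindent
The mixed discriminants in \eqref{eq:smooth*} are defined by
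\[
\det(A+rC)=\sum_{j=0}^n\binom njr^{n-j}\det(A[j],C[n-j]).
\]

\section{Preliminaries}\label{se:prelim}

\subsection{Convex Functions}\label{ss:convex}
We refer to \cite{RW} for the following facts, and to \cite{CLMHess} for the one on maxima and minima. On $\fconvf$, epi-convergence is locally uniform convergence. Conjugation, $u^*(y):=\sup_x(\langle x,y\rangle-u(x))$, is a homeomorphism from $\fconvs$ onto $\fconvf$. It commutes with rotations, turns epi-translations into additions of affine functions, and satisfies
\begin{equation}\label{eq:conj}
(u\infconv\ind_{r\Bn})^*=u^*+rh.
\end{equation}
If $u_1,u_2,u_1\vee u_2,u_1\wedge u_2\in\fconvs$, then $(u_1\vee u_2)^*=u_1^*\wedge u_2^*$ and $(u_1\wedge u_2)^*=u_1^*\vee u_2^*$.

The class $\fconvs\cap C_+^2(\R^n)$ is preserved by conjugation. For $u$ in this class, $\nabla u$ is a $C^1$ diffeomorphism of $\R^n$ and
\begin{equation}\label{eq:inverse}
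\Hess u^*(\nabla u(x))=(\Hess u(x))^{-1}.
\end{equation}
Mollifying and adding a small multiple of $q$ shows that the class is dense in $\fconvf$. By conjugation, it is dense in $\fconvs$ as well.

For $v\in\fconvf$ and $A\subset\R^n$, the subdifferential image $\partial v(A)$ is the set of $y\in\R^n$ such that $v-\langle y,\cdot\rangle$ attains its global minimum at some point of $A$. We write $v'(x;z)$ for the one-sided derivative of $v$ at $x$ in direction $z$. By convexity, a point $x$ of a convex set $C$ minimizes $v$ on $C$ if and only if
\begin{equation}\label{eq:min}
v'(x;z-x)\ge0\quad\text{for all }z\in C.
\end{equation}

\subsection{Monge--Amp\`ere Measures}\label{ss:ma}
For $v\in\fconvf$ and a Borel set $A\subset\R^n$, let $\MA(v;A)$ be the Lebesgue measure of $\partial v(A)$. In the next theorem, (a) and (b) go back to Aleksandrov (see \cite[Theorem 2.3, Proposition 2.6 and Theorem A.31]{Figalli}). For (c), see \cite{Alesker} or \cite[Theorem 9.2]{CLMHess}.

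\begin{theorem}\label{thm:ma}
Let $\beta\in C_c(\R^n)$.
\begin{enumerate}
\item[(a)] For $v\in\fconvf$, the set function $\MA(v;\cdot)$ is a Radon measure. It has density $\det\Hess v$ on every open set on which $v$ is of class $C^2$.
\item[(b)] The functional $v\mapsto\int\beta\d\MA(v;\cdot)$ is continuous on $\fconvf$.
\item[(c)] This functional is a valuation.
\end{enumerate}
\end{theorem}

The expansions \eqref{eq:exph} and \eqref{eq:expq} are well known (see \cite{TW,CLM3}). We include the short proof.

\begin{lemma}\label{le:poly}
For $v,w\in\fconvf$, there are unique Radon measures $M_0,\dots,M_n$ with
\[
\MA(v+rw;\cdot)=\sum_{j=0}^nr^{n-j}M_j
\]
for all $r\ge0$. Each $M_j$ is a linear combination of the measures $\MA(v+iw;\cdot)$, $0\le i\le n$, with coefficients independent of $v$ and $w$.
\end{lemma}

\begin{proof}
By interpolation, there are numbers $c_{ji}$ such that $\sum_{i=0}^nc_{ji}\,p(i)$ is the coefficient of $r^{n-j}$ in any polynomial $p(r)$ of degree at most $n$. Define $M_j:=\sum_ic_{ji}\MA(v+iw;\cdot)$, as a functional on $C_c(\R^n)$. If $v$ and $w$ are of class $C^2$, then $\det(\Hess v+r\Hess w)$ is a polynomial in $r$ of degree at most $n$ with non-negative coefficients. So the expansion holds, and $M_j\ge0$. Both properties pass to general $v,w$ by Theorem~\ref{thm:ma}(b). Uniqueness is clear.
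\end{proof}

In the language of polarization, $M_j=\binom nj\MA(v[j],w[n-j];\cdot)$, so our $\MA_j$ is the measure used in \cite{CLM3}. Note that $\MA_n=\MA$. If $v$ is of class $C^2$, then $\Phi_j(v;\cdot)$ has density $[\Hess v]_j$, because $\det(A+rI_n)=\sum_jr^{n-j}[A]_j$ for the identity matrix $I_n$.

\subsection{The Integral Transform}
For $1\le k\le n$, we use the transforms
\[
\cR^kf(s):=s^kf(s)+k\int_s^\infty t^{k-1}f(t)\d t,\qquad
\cR^{-k}g(s):=\frac{g(s)}{s^k}-k\int_s^\infty\frac{g(t)}{t^{k+1}}\d t
\]
from \cite{CLM2}, and we let $\cR^0$ be the identity. Thus \eqref{eq:alpha} and \eqref{eq:zetaj} read $\alpha=\binom nj\cR^{n-j}\zeta$ and $\kappa_{n-j}\zeta_j=\cR^{-(n-j)}\zeta$. The next lemma is also from \cite{CLM2}; we give a proof.

\begin{lemma}\label{le:transform}
For $0\le k\le n$, the map $\cR^k$ is a bijection from $D_{n-k}^n$ to $C_c([0,\infty))$ with inverse $\cR^{-k}$.
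\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Let $f\in D_{n-k}^n$. By \eqref{eq:class}, the function $g:=\cR^kf$ extends continuously to $0$. Set $G(s):=k\int_s^\infty t^{k-1}f(t)\d t$, so that $g=s^kf+G$. Then $(s^{-k}G)'=-ks^{-k-1}g$, and hence
\begin{equation}\label{eq:G}
G(s)=ks^k\int_s^\infty\frac{g(t)}{t^{k+1}}\d t=k\int_1^\infty\frac{g(st)}{t^{k+1}}\d t.
\end{equation}
Therefore $f=s^{-k}(g-G)=\cR^{-k}g$.

Conversely, let $g\in C_c([0,\infty))$ and $f:=\cR^{-k}g$, and define $G$ by \eqref{eq:G}. Then $s^kf=g-G$ and $G'=-ks^{k-1}f$. So $G(s)=k\int_s^\infty t^{k-1}f(t)\d t$ and $\cR^kf=g$. The last integral in \eqref{eq:G} shows that $G(s)\to g(0)$ as $s\to0^+$, which gives both conditions in \eqref{eq:class} for $f$.
\end{proof}

\section{Comparing $\MA_j(v;\cdot)$ and Hessian Measures on Balls}\label{se:balls}

\begin{lemma}\label{le:boundary}
Let $K\subset\R^n$ be a convex body and $w_1,w_2\in\fconvf$. If $w_1-w_2$ is differentiable with gradient zero at every boundary point of $K$, then $\partial w_1(K)=\partial w_2(K)$.
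\end{lemma}

\begin{proof}
We may subtract the same linear function from $w_1$ and $w_2$, and we may exchange them. So it suffices to show that if $w_1$ has a global minimizer in $K$, then so does $w_2$.

Let $x$ minimize $w_2$ on $K$. If $x$ is an interior point of $K$, then it is a global minimizer by convexity. Otherwise, $w_1'(x;\cdot)=w_2'(x;\cdot)$. By \eqref{eq:min}, the point $x$ then minimizes $w_1$ on $K$, and hence on $\R^n$. By \eqref{eq:min} again, it minimizes $w_2$ on $\R^n$.
\end{proof}

\begin{proposition}\label{prop:ball}
The identity \eqref{eq:ball} holds for all $v\in\fconvf$, $s>0$ and $\,0\le j\le n$.
\end{proposition}

\begin{proof}
The gradient of $sh-q$ at $x\neq0$ is $sx/|x|-x$, which vanishes for $|x|=s$. So Lemma~\ref{le:boundary} gives
\[
\MA(v+rq;s\Bn)=\MA(v+rsh;s\Bn)
\]
for all $r\ge0$. Expand both sides by \eqref{eq:expq} and \eqref{eq:exph} and compare the coefficients of $r^{n-j}$.
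\end{proof}

\begin{proposition}\label{prop:pv}
If $\,0\le j\le n-1$ and $\zeta\in D_j^n$, then
\[
\lim_{\varepsilon\to0^+}\int_{\{|x|>\varepsilon\}}\zeta(|x|)\d\Phi_j(v;x)=\binom nj\int_{\R^n}\cR^{n-j}\zeta(|x|)\d\MA_j(v;x)
\]
for all $v\in\fconvf$.
\end{proposition}

\begin{proof}
Let $k:=n-j$ and choose $\rho>0$ such that $\zeta$ vanishes on $[\rho,\infty)$. For bounded Borel functions $f$ on $[0,\infty)$ that vanish outside $[0,\rho]$, consider the equation
\begin{equation}\label{eq:f}
\int_{\R^n}f(|x|)\d\Phi_j(v;x)=\binom nj\int_{\R^n}\cR^kf(|x|)\d\MA_j(v;x).
\end{equation}
For characteristic functions of intervals $[0,s]$ with $0<s\le\rho$, we have
\[
\cR^k\chi_{[0,s]}=s^k\chi_{[0,s]},
\]
so in this case \eqref{eq:f} is Proposition~\ref{prop:ball}. The equation is linear in $f$. It is preserved under uniform limits, since $\cR^kf$ vanishes outside $[0,\rho]$ and $\sup|\cR^kf|\le\rho^k\sup|f|$. Hence it holds for $f_\varepsilon:=\zeta\chi_{(\varepsilon,\infty)}$, which is a uniform limit of linear combinations of functions $\chi_{(a,b]}$ with $\varepsilon\le a<b\le\rho$.

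The difference $\cR^k\zeta-\cR^kf_\varepsilon$ vanishes on $(\varepsilon,\infty)$, is continuous on $[0,\varepsilon]$, and equals
\[
s^k\zeta(s)+k\int_s^\varepsilon t^{k-1}\zeta(t)\d t
\]
at $s\in(0,\varepsilon]$. By \eqref{eq:class}, it tends to $0$ uniformly as $\varepsilon\to0^+$. The claim follows from \eqref{eq:f} with $f=f_\varepsilon$.
\end{proof}

\section{Proofs of the Main Results}\label{se:proofs}

\subsection{Proof of Theorem~\ref{thm:existence*} and of \eqref{eq:rep*}}
By Lemma~\ref{le:transform}, $\alpha=\binom nj\cR^{n-j}\zeta$ lies in $C_c([0,\infty))$. Define $\oV^*_{j,\zeta}$ by \eqref{eq:rep*}. By Lemma~\ref{le:poly}, it is a linear combination of the functionals
\[
v\mapsto\int_{\R^n}\alpha(|x|)\d\MA(v+ih;x),\qquad 0\le i\le n.
\]
These are continuous valuations by Theorem~\ref{thm:ma}, since adding $ih$ commutes with $\vee$ and $\wedge$. They are dually epi-translation and rotation invariant by the definition of $\MA$.

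Let $v$ be of class $C^2$. Then \eqref{eq:def*} is Theorem~\ref{thm:ma}(a) for $j=n$ and Proposition~\ref{prop:pv} for $j<n$. For $1\le j<n$, the limit in that proposition is an ordinary integral, since $\zeta(|x|)=o(|x|^{j-n})$ is integrable near the origin. Uniqueness follows from the density of $\fconvf\cap C_+^2(\R^n)$ in $\fconvf$. \qed

\subsection{Proof of Theorem~\ref{thm:steiner*}}
By Lemma~\ref{le:transform}, we have $\zeta_j\in D_j^n$ and $\zeta=\kappa_{n-j}\cR^{n-j}\zeta_j$. So \eqref{eq:exph} and \eqref{eq:rep*} give
\[
\oV^*_{n,\zeta}(v+rh)=\sum_{j=0}^nr^{n-j}\binom nj\int_{\R^n}\zeta(|x|)\d\MA_j(v;x)=\sum_{j=0}^nr^{n-j}\kappa_{n-j}\oV^*_{j,\zeta_j}(v),
\]
as claimed. \qed

\subsection{Proof of Theorems~\ref{thm:existence} and \ref{thm:steiner} and of \eqref{eq:rep}}
Set $\oV_{j,\zeta}(u):=\oV^*_{j,\zeta}(u^*)$. By Subsection~\ref{ss:convex}, this is a continuous, epi-translation and rotation invariant valuation on $\fconvs$. For $u\in\fconvs\cap C_+^2(\R^n)$, apply \eqref{eq:def*} to $u^*$ and change variables by $\nabla u$. Since $[A^{-1}]_j\det A=[A]_{n-j}$, we obtain \eqref{eq:def} from \eqref{eq:inverse}. Uniqueness again follows from density. Now \eqref{eq:rep} is \eqref{eq:rep*}, and Theorem~\ref{thm:steiner} follows from Theorem~\ref{thm:steiner*}, \eqref{eq:conj} and Lemma~\ref{le:transform}. \qed

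\subsection{Proof of \eqref{eq:smooth*} and \eqref{eq:smooth}}
Let $j\ge1$ and $v\in\fconvf\cap C^2(\R^n)$. Proposition~\ref{prop:ball} gives $\MA_j(v;s\Bn)=O(s^j)$ as $s\to0^+$, so $\MA_j(v;\cdot)$ has no mass at the origin. Away from the origin, it has density $\det(\Hess v[j],\Hess h[n-j])$, by \eqref{eq:exph} and Theorem~\ref{thm:ma}(a). This proves \eqref{eq:smooth*}.

Now let $u\in\fconvs\cap C_+^2(\R^n)$ and $y=\nabla u(x)\ne0$, and put $N:=\nabla h\circ\nabla u=\nabla u/|\nabla u|$. Since $|N|=1$, the differential $\D N(x)$ maps $\R^n$ into $N(x)^\perp$. Its restriction to this hyperplane is the Weingarten map of the level set of $u$ through $x$. With \eqref{eq:inverse}, we get
\[
\det\big(\Hess u^*(y)+r\Hess h(y)\big)\det\Hess u(x)=\det\big(I_n+r\,\D N(x)\big)=\sum_{i=0}^{n-1}r^i\tau_i(u,x).
\]
Comparing the coefficients of $r^{n-j}$ shows that the substitution $y=\nabla u(x)$ turns \eqref{eq:smooth*} for $u^*$ into \eqref{eq:smooth}. This completes the proofs of Theorems~\ref{thm:rep*} and \ref{thm:rep}. \qed

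\section{Additional Results and Applications}\label{se:additional}

\subsection{Further Representations}
The first formula below is \cite[Corollary 1.5]{CLM3}. The second is due to Knoerr \cite{Knoerr}.

\begin{corollary}
If $\,0\le j<n$, $\zeta\in D_j^n$ and $\alpha$ is given by \eqref{eq:alpha}, then
\[
\oV_{j,\zeta}(u)=\frac{j!}{n!}\,\frac{\mathrm d^{n-j}}{\mathrm dr^{n-j}}\Big|_{r=0^+}\oV_{n,\alpha}(u\infconv\ind_{r\Bn})
=\lim_{\varepsilon\to0^+}\int_{\{|y|>\varepsilon\}}\zeta(|y|)\d\Phi_j(u^*;y)
\]
for all $u\in\fconvs$.
\end{corollary}

\begin{proof}
By \eqref{eq:conj}, \eqref{eq:exph} and \eqref{eq:rep}, the coefficient of $r^{n-j}$ in the polynomial $\oV_{n,\alpha}(u\infconv\ind_{r\Bn})$ is $\binom nj\oV_{j,\zeta}(u)$. The second formula is Proposition~\ref{prop:pv}.
\end{proof}

\subsection{The Hadwiger Theorem on Convex Functions}
By \cite[Theorem 1.3]{CLM1}, the continuous, epi-translation and rotation invariant valuations on $\fconvs$ are exactly the sums $\sum_{j=0}^n\oV_{j,\zeta_j}$ with arbitrary $\zeta_j\in D_j^n$. We do not reprove this classification, and it was not used above. Combined with \eqref{eq:rep} and Lemma~\ref{le:transform}, it takes the following form, just as in \cite[Theorem 1.7]{CLM3}.

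\begin{corollary}
The continuous, epi-translation and rotation invariant valuations on $\fconvs$ are exactly the functionals
\[
u\mapsto\sum_{j=0}^n\int_{\R^n}\alpha_j(|y|)\d\MA_j^*(u;y)
\]
with $\alpha_0,\dots,\alpha_n\in C_c([0,\infty))$.
\end{corollary}

\end{document}
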